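\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\Lie}{\mathscr{L}}
\newcommand{\Sec}{\Gamma^\infty}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bla}{\langle\!\langle}
\newcommand{\bra}{\rangle\!\rangle}

\title{A Short Proof of the Normal Form Theorem for\\ Dirac-Jacobi Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

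\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Schnitzer's normal form theorem for twisted
Dirac-Jacobi bundles around a transversal. The normal bundle is used as a
space of parameters, and both the tubular neighbourhood and the gauge
transformation come from one complete flow on a product. No Euler-like
derivations, sprays or dual pairs are needed. As an application we recover
the two normal forms for Jacobi bundles by a common argument.
\end{abstract}

\tableofcontents

\section{Introduction}

Weinstein's splitting theorem \cite{W} describes a Poisson manifold near a
point, and the theorems of Dazord, Lichnerowicz and Marle \cite{DLM} do the
same for Jacobi manifolds. Such results are now understood as local cases of
normal forms around transversals. These were found for Poisson structures by
Frejlich and M\u{a}rcu\c{t} \cite{FM1} and for Dirac structures by Bursztyn,
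Lima and Meinrenken \cite{BLM}. The version for Dirac-Jacobi bundles
\cite{V,Wade} is the main theorem of Schnitzer's paper \cite{S}. It says that,
near a transversal $N\subseteq M$ and up to a gauge transformation, the
structure is pulled back from $N$.

We know of two proofs. The original one adapts \cite{BLM}. It constructs an
Euler-like derivation, linearizes its symbol, linearizes the derivation itself
by a second argument, and follows its flow for infinite time. (See \cite{BBLM}
for an approach to Euler-like sections through deformation spaces.) The second
proof, by Schnitzer and Tortorella \cite{ST}, adapts the work of Frejlich and
M\u{a}rcu\c{t} \cite{FM2}, where a self-dual pair is built from the flow of a
spray on the total space of a Dirac structure. It rests on the existence of
self-dual pairs and on pulling back weak dual pairs along transversals
\cite[Theorem 6.7 and Proposition 5.8]{ST}.

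The purpose of this note is to do without either construction. To each normal
vector $v$ we attach a compactly supported section $\varepsilon_v$ of the
Dirac-Jacobi bundle, linear in $v$, and we move the foot point of $v$ along
$\varepsilon_v$ for unit time. The vector $v$ is a parameter and is not
transported, so the flow lives on the product $\nu_N\times M$ and is complete.
The normal form is the invariance of the product structure under this flow,
restricted to the graph of the projection $\nu_N\to N$. Apart from a partition
of unity, the proof uses two standard facts, on which the earlier proofs also
rely: a section preserves its Dirac-Jacobi bundle up to a gauge
transformation, and the inverse function theorem holds along a submanifold. We
include proofs of both.

The ingredients have a history. The time-one flow of $\sum v^iX_i$, regarded
as a map on $\mathbb{R}^k\times M$, is the path holonomy bi-submersion of
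Androulidakis and Skandalis \cite{AS}. The idea of obtaining a normal form
from the time-one flow of a section of a pulled back Dirac structure is due to
\cite{FM2}, which together with \cite{ST} is the work closest to ours. Our
contribution is the observation that a product is enough for this, globally
along $N$, once $\mathbb{R}^k$ is replaced by the total space of the normal
bundle.

Section \ref{Sec:Pre} fixes notation and discusses flows, and Section
\ref{Sec:Tub} deals with tubular neighbourhoods. The normal form theorem is
proved in Section \ref{Sec:NF}. The remaining parts are not needed for that
proof: Section \ref{Sec:Jac} and the appendix show that the construction is
explicit enough to give the normal forms for Jacobi bundles as well.

\section{Preliminaries and Notation}\label{Sec:Pre}

We first collect the definitions, with the conventions of \cite{S}, and then
prove the two properties of Dirac-Jacobi bundles that we use. Background can
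be found in \cite{CL,V}.

\subsection{Derivations and the omni-Lie algebroid}

For a line bundle $L\to M$ we write $DL$ for the Atiyah algebroid, whose
sections are the derivations of $L$, and $\sigma\colon DL\to TM$ for the
symbol. The forms $\Omega_L^\bullet(M)=\Sec(\Lambda^\bullet(DL)^*\otimes L)$
carry the usual Cartan calculus $\D_L$, $\iota_\Delta$, $\Lie_\Delta$, and
$J^1L=(DL)^*\otimes L$. A morphism of line bundles $\Phi\colon L'\to L$ is
\emph{regular} if it is invertible on each fibre. It then induces a map
$D\Phi\colon DL'\to DL$ and a pull-back $\Phi^*$ of forms, which commutes with
the differentials. A derivation $\Delta$ with complete symbol has a flow
$\Phi_t$ of automorphisms of $L$, and
$\frac{\D}{\D t}\Phi_t^*=\Phi_t^*\Lie_\Delta$ on forms and on derivations,
where $\Lie_\Delta\Box=[\Delta,\Box]$.

Given a closed $H\in\Omega^3_L(M)$, the omni-Lie algebroid
$\mathbb{D}L=DL\oplus J^1L$ has the pairing and the bracket
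\begin{align*}
\bla(\Delta,\alpha),(\Box,\beta)\bra&=\alpha(\Box)+\beta(\Delta),\\
[\![(\Delta,\alpha),(\Box,\beta)]\!]_H
&=([\Delta,\Box],\ \Lie_\Delta\beta-\iota_\Box\D_L\alpha
+\iota_\Delta\iota_\Box H).
\end{align*}
Put $\rho=\sigma\circ\pr_D\colon\mathbb{D}L\to TM$. For functions $f,g$ and
sections with $\bla e_1,e_2\bra=0$, the Leibniz rule reads
\begin{equation}\label{Eq:Leibniz}
[\![fe_1,ge_2]\!]_H
=fg[\![e_1,e_2]\!]_H+f\rho(e_1)(g)\,e_2-g\rho(e_2)(f)\,e_1 .
\end{equation}

\subsection{Dirac-Jacobi bundles and their flows}

\begin{definition}
An \emph{$H$-twisted Dirac-Jacobi bundle} is a maximally isotropic subbundle
$\cL\subseteq\mathbb{D}L$ whose sections are closed under $[\![-,-]\!]_H$.
\end{definition}

The \emph{gauge transform} by $B\in\Omega^2_L(M)$ and the \emph{backwards
transform} along a regular morphism $\Phi\colon L'\to L$ are
\begin{align*}
\cL^B&=\{(\Delta,\alpha+\iota_\Delta B)\mid(\Delta,\alpha)\in\cL\},\\
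\B_\Phi(\cL)&=\{(\Delta,\Phi^*\alpha)\mid(D\Phi(\Delta),\alpha)\in\cL\}.
\end{align*}
Both are defined point by point for any family of subspaces, smooth or not.
Directly from the definitions,
\begin{equation}\label{Eq:Rules}
\B_{\Phi\circ\Phi'}(\cL)=\B_{\Phi'}(\B_\Phi(\cL))
\qquad\text{and}\qquad
\B_\Phi(\cL^B)=\B_\Phi(\cL)^{\Phi^*B}.
\end{equation}
We do not need a general criterion for a backwards transform to be
Dirac-Jacobi. The case of a product suffices.

\begin{lemma}\label{Lem:Product}
Let $\cL\subseteq\mathbb{D}L$ be an $H$-twisted Dirac-Jacobi bundle, let $S$
be a manifold and let $Q\colon S\times L\to L$ be the projection. Then
$\B_Q(\cL)=TS\times\cL$ is a $Q^*H$-twisted Dirac-Jacobi bundle on
$S\times L\to S\times M$.
\end{lemma}

\begin{proof}
We have $D(S\times L)=TS\times DL$, and $DQ$ is the second projection. So
$\B_Q(\cL)=TS\times\cL$, an isotropic subbundle of half rank. It is spanned by
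the vector fields on $S$ and the sections of $\cL$. Two generators of the same
kind have their original bracket, and mixed brackets vanish. Involutivity
follows from \eqref{Eq:Leibniz}.
\end{proof}

The next lemma is well known, compare \cite{BLM} and \cite[Section 2.2]{S}.

\begin{lemma}\label{Lem:Flow}
Let $\cL\subseteq\mathbb{D}L$ be an $H$-twisted Dirac-Jacobi bundle and let
$\varepsilon=(\Delta,\alpha)\in\Sec(\cL)$ be such that $\Delta$ has a complete
flow $\Phi_t$. Then
\[
\B_{\Phi_t}(\cL)=\cL^{B_t},\qquad\text{where}\quad
B_t=\int_0^t\Phi_u^*(\D_L\alpha+\iota_\Delta H)\,\D u ,
\]
and $\D_LB_t=\Phi_t^*H-H$.
\end{lemma}

\begin{proof}
For a section $e=(\Box,\beta)$ of $\mathbb{D}L$ set
$T_te=(\Phi_t^*\Box,\ \Phi_t^*\beta-\iota_{\Phi_t^*\Box}B_t)$. Then
\begin{align*}
\frac{\D}{\D t}T_te
&=\Big(\Phi_t^*[\Delta,\Box],\
\Phi_t^*\big(\Lie_\Delta\beta-\iota_\Box(\D_L\alpha+\iota_\Delta H)\big)
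-\iota_{\Phi_t^*[\Delta,\Box]}B_t\Big)
=T_t[\![\varepsilon,e]\!]_H .
\end{align*}
Fix $x\in M$. The fibre of $\B_{\Phi_t}(\cL)^{-B_t}$ at $x$ is
$V_t=\{(T_te)(x)\mid e\in\Sec(\cL)\}$. Locally in $t$, a local frame of $\cL$
gives a smooth basis $(T_te_i)(x)$ of $V_t$. By the formula above and
involutivity, the derivatives of the basis vectors lie in $V_t$. Hence the
curve $t\mapsto V_t$ in the Grassmannian has zero velocity, and
$V_t=V_0=\cL_x$. The last claim follows from
$\D_L\iota_\Delta H=\Lie_\Delta H$.
\end{proof}

\section{Submanifolds and Fat Tubular Neighbourhoods}\label{Sec:Tub}

In this section we recall how a map with the right derivative along a
submanifold is turned into a tubular neighbourhood. Submanifolds are embedded,
but need not be compact or closed.

Let $L\to M$ be a line bundle and let $N\subseteq M$ be a submanifold with
normal bundle $p\colon\nu_N\to N$. We identify $N$ with the zero section and
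write $I\colon L_N\to L$ for the inclusion of $L_N=L|_N$. It will be useful to
regard the pull-back of $L_N$ to $\nu_N$ as a subset of a product,
\[
L_\nu=\{(v,l)\mid l\in L_{p(v)}\}\subseteq\nu_N\times L .
\]
Its projection to $L_N$ is denoted by $P$.

\begin{definition}
Let $F$ be a regular morphism from $L_\nu$ to $L$, defined over an open
neighbourhood of $N$ and covering a map $\varphi$. We call $F$
\emph{normalized} if it is the identity on $L_N$ and
$\frac{\D}{\D t}\big|_{t=0}\varphi(tv)$ represents $v$ for every
$v\in\nu_N$. A \emph{fat tubular neighbourhood} is a normalized isomorphism
$\Psi\colon L_\nu\to L_U$, where $U\subseteq M$ is open.
\end{definition}

The following is the usual last step in the construction of tubular
neighbourhoods. We reproduce the textbook argument, compare
\cite[Theorem 6.24]{Lee}.

\begin{lemma}\label{Lem:Tub}
Let $F$ be normalized. Then there is a regular morphism
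$C\colon L_\nu\to L_\nu$, equal to the identity near $N$ and with
$P\circ C=P$, such that $F\circ C$ is a fat tubular neighbourhood.
\end{lemma}

\begin{proof}
Choose a distance on $M$ and a fibre metric on $\nu_N$. For $x\in N$ let
$r(x)$ be the supremum of the $\delta\le1$ for which $\varphi$ is defined and
an open embedding on
\[
V(x,\delta)=\{v\mid\dist(p(v),x)<\delta,\ |v|<\delta\}.
\]
As $T\varphi$ is invertible along $N$, we have $r>0$. The triangle inequality
gives $r(y)\ge r(x)-\dist(x,y)$, so $r$ is continuous. Thus
\[
V=\{v\mid |v|<r(p(v)),\ \dist(\varphi(v),p(v))<r(p(v))/2\}
\]
is an open neighbourhood of $N$ on which $\varphi$ is a local diffeomorphism.
If $v,w\in V$ have the same image and $r(p(w))\le r(p(v))$, then both lie in
$V(p(v),r(p(v)))$, so $v=w$. Hence $\varphi|_V$ is an open embedding.

Rescale the fibre metric by a positive function on $N$ so that $V$ contains
all $v$ with $|v|<1$. Take a diffeomorphism $h\colon[0,\infty)\to[0,1)$ which
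is the identity near $0$, and put $C(v,l)=(h(|v|)\,v/|v|,\ l)$.
\end{proof}

\section{The Normal Form of Dirac-Jacobi Bundles}\label{Sec:NF}

We now construct the sections $\varepsilon_v$ and deduce the theorem from
their flows.

\begin{definition}
Let $\cL\subseteq\mathbb{D}L$ be an $H$-twisted Dirac-Jacobi bundle. A
submanifold $N\subseteq M$ is a \emph{transversal} if
$DL_N+\pr_D\cL|_N=DL|_N$.
\end{definition}

Taking symbols, we see that for a transversal the map $\cL|_N\to\nu_N$ induced
by $\rho$ is onto. We fix a vector bundle map $s\colon\nu_N\to\cL|_N$ which is
a right inverse to it.

\begin{lemma}\label{Lem:Family}
There are compactly supported sections $\varepsilon_v\in\Sec(\cL)$,
$v\in\nu_N$, such that $\varepsilon_v(m)$ is smooth in $(v,m)$ and fibrewise
linear in $v$, and $\varepsilon_v(p(v))=s(v)$.
\end{lemma}

\begin{proof}
Cover $N$ by open subsets $W$ over which $\nu_N$ has a frame $b_i$ such that
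the $s(b_i)$ extend to compactly supported sections $e_i$ of $\cL$. For
$v=\sum v^ib_i$ over $W$ put $\varepsilon^W_v=\sum v^ie_i$. With a subordinate
partition of unity $\chi_W$ on $N$, set
$\varepsilon_v=\sum_W\chi_W(p(v))\,\varepsilon_v^W$.
\end{proof}

\begin{theorem}[Normal form for Dirac-Jacobi bundles \cite{S}]\label{Thm:Main}
Let $L\to M$ be a line bundle, $H\in\Omega_L^3(M)$ a closed form,
$\cL\subseteq\mathbb{D}L$ an $H$-twisted Dirac-Jacobi bundle and
$N\subseteq M$ a transversal. Then there are an open neighbourhood $U$ of $N$,
a fat tubular neighbourhood $\Psi\colon L_\nu\to L_U$ and a form
$\omega\in\Omega^2_{L_\nu}(\nu_N)$ with
\[
\B_\Psi(\cL|_U)=\B_{I\circ P}(\cL)^\omega
\qquad\text{and}\qquad
\D_L\omega=\Psi^*H-(I\circ P)^*H .
\]
\end{theorem}

\begin{proof}
Consider the inclusion and the projection
\[
L_\nu\xrightarrow{\ G\ }\nu_N\times L\xrightarrow{\ Q\ }L,
\qquad Q\circ G=I\circ P .
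\]
The family $\varepsilon_v=(\Delta_v,\alpha_v)$ of Lemma \ref{Lem:Family} is a
single section $(\Delta,\alpha)$, with zero $T\nu_N$-component, of the
Dirac-Jacobi bundle $\B_Q(\cL)=T\nu_N\times\cL$ of Lemma \ref{Lem:Product}.
The flow of $\Delta$ is $\Phi_t(v,l)=(v,\Phi^v_t(l))$, where $\Phi_t^v$ is the
flow of $\Delta_v$. It is complete because each $\Delta_v$ has compact
support. Define
\[
F=Q\circ\Phi_1\circ G\colon L_\nu\to L,\qquad F(v,l)=\Phi_1^v(l).
\]
By Lemma \ref{Lem:Flow}, applied to $\B_Q(\cL)$, and by \eqref{Eq:Rules},
\begin{equation}\label{Eq:Main}
\B_F(\cL)=\B_G\big(\B_{\Phi_1}(\B_Q(\cL))\big)
=\B_G\big(\B_Q(\cL)^{B_1}\big)=\B_{I\circ P}(\cL)^{G^*B_1},
\end{equation}
and $\D_LG^*B_1=G^*(\Phi_1^*Q^*H-Q^*H)=F^*H-(I\circ P)^*H$.

Linearity in $v$ gives $F(tv,l)=\Phi^v_t(l)$. So $F$ is the identity on $L_N$,
and its base map sends the line $t\mapsto tv$ to the integral curve of
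$\rho(\varepsilon_v)$ through $p(v)$. The initial velocity of this curve is
$\rho(s(v))$, which represents $v$. Thus $F$ is normalized, and Lemma
\ref{Lem:Tub} yields a fat tubular neighbourhood $\Psi=F\circ C$. Since
$P\circ C=P$, applying $\B_C$ to \eqref{Eq:Main} proves the theorem with
$\omega=C^*G^*B_1$.
\end{proof}

\begin{remark}
We never had to know that the model $\B_{I\circ P}(\cL)$ is a smooth
subbundle. This comes out of the proof, since the model equals
$\B_\Psi(\cL|_U)^{-\omega}$. Note also that $\Psi$ and $\omega$ are determined
near $N$ by the family $\varepsilon_v$, whereas in \cite{S} they are
determined by one Euler-like section.
\end{remark}

\section{Application: Normal Forms of Jacobi Bundles}\label{Sec:Jac}

To pass from Theorem \ref{Thm:Main} to Jacobi structures one has to know
$\omega$ at the points of $N$. We compute it first, and then treat the two
kinds of transversals of \cite[Section 5]{S} together.

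\subsection{The two-form along the transversal}

Write $s(v)=(\delta_v,a_v)$, and decompose $DL_\nu|_N=DL_N\oplus\nu_N$, where
$\nu_N$ is identified with the kernel of $DP$.

\begin{proposition}\label{Prop:AlongN}
The form constructed in Theorem \ref{Thm:Main} is given along $N$ by
\[
\omega\big((\Box,v),(\Box',w)\big)=a_v(\Box')-a_w(\Box)+a_v(\delta_w).
\]
\end{proposition}

\begin{proof}
Let $x\in N$. We may ignore $C$, which is the identity near $N$. The section
$(\Delta,\alpha)$ is fibrewise linear on $\nu_N$. Hence $\Phi_t$ fixes the
fibre over $(0_x,x)$, the term $\iota_\Delta Q^*H$ vanishes at that point, and
there
\[
\D_L\alpha\big((X,Y),(X',Y')\big)=a_v(Y')-a_w(Y)
\]
for $Y,Y'\in D_xL$ and $X,X'\in T_{0_x}\nu_N$ with vertical parts $v,w$. From
$\Phi_t^{uv}=\Phi^v_{tu}$ we get
$D(\Phi_t\circ G)(\Box,v)=(\sigma(\Box)+v,\ \Box+t\delta_v)$. Therefore
\[
\omega\big((\Box,v),(\Box',w)\big)
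=\int_0^1\big(a_v(\Box'+t\delta_w)-a_w(\Box+t\delta_v)\big)\,\D t ,
\]
and $a_w(\delta_v)=-a_v(\delta_w)$ because $\cL$ is isotropic.
\end{proof}

\subsection{Cosymplectic and cocontact transversals}

From now on $H=0$. A Jacobi structure is a skew-symmetric bundle map
$J^\sharp\colon J^1L\to DL$ whose graph
$\cL_J=\{(J^\sharp\xi,\xi)\mid\xi\in J^1L\}$ is a Dirac-Jacobi bundle. For a
transversal $N$ put
\[
K=DL_N\cap\B_I(\cL_J)=DL_N\cap J^\sharp(\Ann DL_N),
\]
and suppose that we are given a subbundle $A$ with $DL_N=A\oplus K$. In the
terminology of \cite{S}, a cosymplectic transversal is the case $K=0$. A
homogeneous cocontact transversal is the case where $K$ has rank one and $A$
is the image of a flat connection.

\begin{lemma}
The map $J^\sharp$ is injective on $\Ann A\subseteq J^1L|_N$, and
$DL|_N=A\oplus J^\sharp(\Ann A)$.
\end{lemma}

\begin{proof}
By counting dimensions, it suffices to show that $\xi\in\Ann A$ and
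$J^\sharp\xi\in A$ imply $\xi=0$. For $\eta\in\Ann DL_N$ we have
$\xi(J^\sharp\eta)=-\eta(J^\sharp\xi)=0$. So $\xi$ vanishes on $K$, hence on
$DL_N$, and therefore $J^\sharp\xi\in K\cap A=0$. By skew-symmetry $\xi$
vanishes on the image of $J^\sharp$ too, and transversality gives $\xi=0$.
\end{proof}

There is thus a unique $L_N$-valued two-form $\Theta$ on $DL|_N$ with kernel
$A$ such that $\iota_{J^\sharp\xi}\Theta=\xi$ for $\xi\in\Ann A$. The lemma
also allows us to choose $s(v)=(J^\sharp a_v,a_v)$ with $a_v\in\Ann A$, in a
unique way if $K=0$. We fix such an $s$ and identify $DL_\nu|_N$ with $DL|_N$
by $(\Box,v)\mapsto\Box+J^\sharp a_v$.

\begin{theorem}[Normal forms for Jacobi bundles \cite{S}]\label{Thm:Jac}
Let $J$, $N$ and $A$ be as above and let $\omega'\in\Omega^2_{L_\nu}(\nu_N)$
be a closed form equal to $\Theta$ along $N$. Then there is a fat tubular
neighbourhood $\Psi'$ such that, near $N$,
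\[
\B_{\Psi'}(\cL_J)=\B_{I\circ P}(\cL_J)^{\omega'} .
\]
In particular, near $N$ the right hand side is the graph of a Jacobi
structure for which $\Psi'$ is a Jacobi map.
\end{theorem}

\begin{proof}
Take $\Psi$ and the closed form $\omega$ from Theorem \ref{Thm:Main}. Since
$K\subseteq J^\sharp(\Ann DL_N)$, the form $\Theta$ vanishes on
$DL_N\times DL_N$. Hence
\[
\Theta(\Box+J^\sharp a_v,\ \Box'+J^\sharp a_w)
=a_v(\Box')-a_w(\Box)+a_v(J^\sharp a_w),
\]
and $\omega=\Theta$ along $N$ by Proposition \ref{Prop:AlongN}. Lemma
\ref{Lem:Moser}, applied to $\cL'=\B_\Psi(\cL_J)$ and $\tau=\omega'-\omega$,
gives a local automorphism $\Xi$ such that $\Psi\circ\Xi$ is normalized and
$\B_{\Psi\circ\Xi}(\cL_J)=\B_{I\circ P}(\cL_J)^{\omega'}$ near $N$. We
conclude with Lemma \ref{Lem:Tub}.
\end{proof}

The splitting theorems of \cite{DLM} are obtained in \cite[Section 5]{S} by
applying this statement to a small transversal of minimal dimension and an
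explicit $\omega'$. That step does not depend on how $\Psi'$ was found, and we
do not repeat it.

\appendix
\section{The Moser trick}

We derive the Moser argument of \cite[Appendix A]{S} from Lemma
\ref{Lem:Flow}. The proof of that lemma follows one trajectory at a time and
never differentiates $\varepsilon$ with respect to $t$. It therefore applies
unchanged to a time-dependent section $(\Delta_t,\alpha_t)$, over any open set
on which the flow exists for $0\le t\le1$.

\begin{lemma}\label{Lem:Moser}
Let $\cL'$ be the graph of a Jacobi structure $J'$ on $L_\nu$ and let
$\tau\in\Omega^2_{L_\nu}(\nu_N)$ be closed and zero at all points of $N$. Then
there is a local automorphism $\Xi$ of $L_\nu$, defined near $N$, with
$\B_\Xi(\cL')=(\cL')^\tau$. It is the identity on $L_N$, and the derivative of
its base map is the identity along $N$.
\end{lemma}

\begin{proof}
Let $P_t(v,l)=(tv,l)$ and let $\Delta_{\mathcal E}$ be the derivation with
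flow $P_{e^t}$. The form
$\beta=\int_0^1t^{-1}P_t^*\iota_{\Delta_{\mathcal E}}\tau\,\D t$ satisfies
$\D_L\beta=\tau-P_0^*\tau=\tau$. It vanishes to second order along $N$, as
both $\Delta_{\mathcal E}$ and $\tau$ vanish there. Write
$\tau^\flat(\Box)=\iota_\Box\tau$. Near $N$ and for $0\le t\le1$ we can define
a section of $\cL'$ by
\[
\alpha_t=-\big(\id+t\,\tau^\flat\circ (J')^\sharp\big)^{-1}\beta,\qquad
\Delta_t=(J')^\sharp\alpha_t .
\]
Since $\Delta_t$ vanishes to second order along $N$, its flow $\Phi_t$ exists
near $N$ up to time one, fixes $L_N$, and covers maps whose derivative along
$N$ is the identity. From $\alpha_t=-\beta-t\,\iota_{\Delta_t}\tau$ we get
\[
\Phi_t^*\D_L\alpha_t=-\Phi_t^*(\tau+t\Lie_{\Delta_t}\tau)
=-\frac{\D}{\D t}\Phi_t^*(t\tau).
\]
So $B_1=-\Phi_1^*\tau$ in Lemma \ref{Lem:Flow}, and \eqref{Eq:Rules} gives
$\B_{\Phi_1}((\cL')^\tau)=\cL'$. Take $\Xi=\Phi_1^{-1}$.
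\end{proof}

\end{document}
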